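# The adjoint-SU(5)×Z₄ GUT model with a single adjoint fermion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adjoint SU(5) model with a Z₄ flavour symmetry that enforces Nearest-Neighbour-Interaction (NNI) mass matrices is re-examined. This model was reported to need at least three fermionic **24** multiplets. It is shown by explicit construction that one is enough. A single **24** reproduces any lepton mixing matrix, for either ordering, with a massless lightest neutrino, and two give an arbitrary spectrum. Both numbers are minimal. It is also shown that, without further fields, the renormalisable charged-fermion sector is excluded for every Abelian flavour group and every number of adjoints. Two vector-like **10** pairs repair it, with fewer fermions in total than the three-adjoint model. The completed model fits all fermion masses and mixings subject to one sum rule at the unification scale, $3m_b/m_\tau=(1+8|U_{\tau1}|^2)^{1/2}$. A spectrum is given that satisfies this rule at one loop for the present best-fit oscillation parameters, unifies the gauge couplings and respects the proton lifetime limit.

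## 1 Introduction

Grand Unified Theories (GUTs) place quarks and leptons in common multiplets, so a flavour symmetry imposed on one sector also constrains the other. The simplest such theory, based on SU(5) [1], has massless neutrinos, wrong mass relations and gauge couplings that do not meet. The adjoint SU(5) model [3, 4] addresses these three problems with a **45** of scalars [2] and one fermionic **24**, whose singlet and triplet components mediate type-I and type-III seesaws.

Flavour can be given some structure by means of texture zeroes. A well-studied pattern is the NNI form,

$$
M=\begin{pmatrix}0&A&0\\A'&0&B\\0&B'&C\end{pmatrix}. \tag{1.1}
$$

For the Standard Model (SM) quarks it is a choice of weak basis [5]. With two Higgs doublets it can be enforced by a Z₄ symmetry [6], which is compatible with SU(5) [7].

Emmanuel-Costa, Simões and Tórtola [8] imposed this symmetry on adjoint SU(5). They concluded that oscillation data require at least three adjoint fermions, that only two neutrino textures survive, and that the lightest neutrino cannot be massless. We know of no later work that lowers this number. The classification of SU(5) flavour symmetries in ref. [9] uses a type-II seesaw and has no adjoint fermions.

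The aim of this article is to find the true minimum and to build a viable model that attains it. There are three results.

1. Under the assumptions of the leptonic analysis of ref. [8], one adjoint fermion suffices, and two suffice if all three neutrinos are massive.
2. With the field content of ref. [8], the renormalisable theory cannot reproduce the charged-fermion masses, however many adjoints are added.
3. With one adjoint and two vector-like **10** pairs, the theory is renormalisable and realistic, and it relates $m_b/m_\tau$ to one element of the PMNS matrix $U$.

Several ingredients come from earlier work. Weak-basis zeroes for leptons were studied in refs. [10, 11]. Vector-like matter has been used to correct SU(5) mass relations [12], also together with Fritzsch textures [13]. The closest precedent for our sum rule is due to Barr and Doršner [14], who linked $m_\tau/m_b$ to the atmospheric angle through lopsided matrices and a Clebsch factor $-3$. They had to assume that the neutrino mass matrix adds little mixing. Here the symmetry makes that assumption unnecessary.

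Section 2 defines the model, and section 3 treats unification and proton decay. The neutrino textures are derived in section 4 and the sum rule in section 5. Section 6 compares them with data and section 7 concludes.

## 2 The model

The fermions are three families $T_i(\mathbf{10})$ and $F_i(\mathbf 5^*)$, together with $n_{24}$ adjoints $\rho$. The scalars are $\mathbf 5_H$, $\mathbf{45}_H$ and a flavour-neutral adjoint $\Sigma$. The Yukawa terms are $TTH$, $TFH^*$ and $F\rho H$, where $H$ is either $\mathbf 5_H$ or $\mathbf{45}_H$. We break the flavour symmetry only softly, by the scalar term $\mathbf 5_H^\dagger\Sigma\,\mathbf{45}_H$, which mixes the two doublets. Rows of mass matrices refer to SU(2) doublets. At tree level [2, 4],

$$
M_u=S_5+A_{45},\qquad M_d=Y_5+Y_{45},\qquad M_e^{\mathsf T}=Y_5-3Y_{45}, \tag{2.1}
$$

where $S_5$ is symmetric and $A_{45}$ is antisymmetric.

### Charges

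Let an Abelian group allow the five entries of eq. (1.1) in both $TTH$ and $TFH^*$, and forbid the other four in $TFH^*$. The rows of eq. (1.1) have different patterns, so the charges $\mathcal Q(T_i)$ are distinct. The same holds for the $\mathcal Q(F_j)$. Two allowed entries in one row or column must therefore come from different Higgs fields, and these alternate along the chain (12), (32), (33), (23), (21).

Call $H_a$ the field that can couple to $T_3T_3$ and $H_b$ the other one. Set $q=\mathcal Q(T_3)$ and $\epsilon=\mathcal Q(H_a)-\mathcal Q(H_b)$. The up sector then fixes $\mathcal Q(T_{1,2})=q\mp\epsilon$. If $H_a$ also coupled to $T_3F_3$, comparing the down-sector entries (23) and (33) would give $\epsilon=-\epsilon$, and so $\mathcal Q(T_1)=\mathcal Q(T_2)$. Hence $T_3F_3$ couples to $H_b$, and

$$
\begin{aligned}
\mathcal Q(T_i)&=(q-\epsilon,\ q+\epsilon,\ q), &\mathcal Q(H_a)&=-2q,\\
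\mathcal Q(F_i)&=(-3q-2\epsilon,\ -3q,\ -3q-\epsilon), &\mathcal Q(H_b)&=-2q-\epsilon .
\end{aligned} \tag{2.2}
$$

The remaining entries are forbidden exactly when $\epsilon$ has order at least four. This is the assignment of refs. [6–8], and the argument shows that it is the only one. We mostly use Z₄ with $q=0$ and $\epsilon=1$:

$$
\mathcal Q(T_i)=(3,1,0),\quad \mathcal Q(F_i)=(2,0,3),\quad \mathcal Q(H_a)=0,\quad \mathcal Q(H_b)=3 . \tag{2.3}
$$

### The minimal charged sector is excluded

Ref. [8] takes $H_a=\mathbf{45}_H$ and keeps a non-zero (33) entry in $M_u$. The antisymmetry of $A_{45}$ removes that entry and leaves

$$
M_u=\begin{pmatrix}0&A&0\\-A&0&B\\0&B&0\end{pmatrix}. \tag{2.4}
$$

Its singular values give $m_u=0$ and $m_c=m_t$.

If instead $H_a=\mathbf 5_H$, then $M_e^{\mathsf T}$ is obtained from $M_d$ by multiplying $A$, $A'$ and $C$ by $-3$. The elementary symmetric functions of the squared masses of eq. (1.1) are, in terms of moduli,

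$$
\begin{aligned}
I_1&=A^2+A'^2+B^2+B'^2+C^2,\qquad I_3=(AA'C)^2,\\
I_2&=(AA')^2+(AB)^2+(AC)^2+(A'B')^2+(A'C)^2+(BB')^2 .
\end{aligned} \tag{2.5}
$$

Therefore $I_1^e\ge I_1^d$, $I_2^e\le81I_2^d$ and $I_3^e=729I_3^d$. For the observed hierarchies, $I_2/\sqrt{I_1I_3}$ equals the ratio of the second mass to the first within 0.3%. To this accuracy,

$$
\frac{m_\mu\,m_d}{m_e\,m_s}\le3 . \tag{2.6}
$$

The measured value is $10.58\pm0.11$, and it is nearly independent of the scale [15]. Both choices of $H_a$ thus fail, for any Abelian group and any $n_{24}$.

One remedy needs no new fields. Dimension-five operators with $\Sigma$ inserted on a fermion leg have the same flavour charges and weight that leg by its hypercharge. They turn $M_u$, $M_d$ and $M_e$ into three independent NNI matrices. The results of section 4 apply to that effective theory too. We now give a renormalisable remedy, which is more predictive.

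### Renormalisable completion

Take $H_a=\mathbf 5_H$ and add two pairs $T'_n+\overline T_n$, $n=1,2$, with $\mathcal Q(T'_n)=-\mathcal Q(\overline T_n)=\mathcal Q(T_n)$. With one adjoint, this makes $24+40=64$ Weyl fermions beyond the SM, compared with 72 in ref. [8].

Bare masses and couplings to $\langle\Sigma\rangle$ give mass terms linear in the hypercharge $Y$. We choose them to be

$$
\overline T_n\left[\Lambda_n\left(Y-\tfrac16\right)T_n+M_Q\,T'_n\right], \tag{2.7}
$$

with $\Lambda_n$ near the unification scale $\Lambda$ and $M_Q\ll\Lambda$. This is a tuning of the same kind as doublet–triplet splitting. The light quark doublets $Q_n$ then lie in $T_n$. The light $u^c_n$ and $e^c_n$ lie in $T'_n$, up to admixtures of order $M_Q/\Lambda$. Two vector-like quark doublets have mass $M_Q$.

Since $T'_n$ has the charge of $T_n$, all the NNI zeroes persist. The first two rows of $M_d$ come from $T_nFH^*$, and those of $M_e^{\mathsf T}$ come from $T'_nFH^*$. The entries (12), (21), (23), (32) and (33) of $M_u$ come from five different couplings: $T_1T'_2$, $T_2T'_1$, $T_2T_3$, $T_3T'_2$ and $T_3T_3$.

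The multiplet $T_3$ has no partner to mix with. Hence $M_u$, $M_d$ and $M_e$ are arbitrary NNI matrices, except that

$$
(M_d)_{32}=(M_e)_{23},\qquad (M_d)_{33}=-\tfrac13(M_e)_{33}. \tag{2.8}
$$

These two relations do not depend on the choice (2.7).

With one adjoint, the singlet and triplet masses $M_0$ and $M_3$ are independent complex parameters. In terms of $r=M_0/M_3$, the octet and the $(\mathbf 3,\mathbf 2)$ components have masses (appendix A)

$$
M_8=\tfrac12(5r-3)M_3,\qquad M_{32}=\tfrac14(5r-1)M_3 . \tag{2.9}
$$

## 3 Unification and Proton Stability

Below $\Lambda$ we keep the SM, the adjoint fermion, the two vector-like doublets and the scalar octet doublet of $\mathbf{45}_H$, with mass $M_S$. A light octet is a standard feature of adjoint SU(5) [4]. All other fields, including the second Higgs doublet, are placed at $\Lambda$.

We use the following values at $M_Z$ [15]:

$$
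\alpha_{1,2,3}^{-1}=59.07,\ 29.66,\ 8.55,\qquad y_t=0.967,\qquad y_b/y_\tau=1.640 . \tag{3.1}
$$

Define $\ell_I=\ln(\Lambda/M_I)$. With the coefficients of appendix A, one-loop unification requires

$$
\begin{aligned}
184.83&=\tfrac{109}{15}\ell_Z-\tfrac{56}{15}\ell_Q-\tfrac8{15}\ell_S-\tfrac43\ln\left|\frac{M_{32}}{M_3}\right|,\\
132.60&=\tfrac{23}{6}\ell_Z+\tfrac43\ell_Q-\tfrac23\ell_S+2\ln\left|\frac{M_8}{M_3}\right|-\tfrac23\ln\left|\frac{M_{32}}{M_3}\right| .
\end{aligned} \tag{3.2}
$$

The left-hand sides are $2\pi(\alpha_1^{-1}-\alpha_2^{-1})$ and $2\pi(\alpha_2^{-1}-\alpha_3^{-1})$. The overall mass of the adjoint drops out. For $r=5.7$, a value selected by neutrino data in section 6, the solution is

$$
\ell_Z=35.13-\tfrac2{13}\ln\frac{M_S}{M_Z},\qquad
\ell_Q=96.60-\tfrac{19}8\ell_Z-\tfrac12\ln\frac{M_S}{M_Z}. \tag{3.3}
$$

For $M_S=10^5$ GeV this gives $\Lambda=5.6\times10^{16}$ GeV and $M_Q=2.8\times10^{11}$ GeV.

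We also need the ratio $R=m_b/m_\tau$ at $\Lambda$. The Yukawa couplings of the extra fields are small in the solution below, and we neglect them in the running. With $t=\ln(\mu/M_Z)$,

$$
\begin{aligned}
16\pi^2\frac{d}{dt}\ln\frac{y_b}{y_\tau}&=-8g_3^2+2g_1^2-\tfrac32y_t^2,\\
16\pi^2\frac{d}{dt}\ln y_t&=\tfrac92y_t^2-8g_3^2-\tfrac94g_2^2-\tfrac{17}{20}g_1^2 .
\end{aligned}
$$

These equations integrate to

$$
R=1.640\;\frac{e^{-4J_3+J_1}}{\chi},\qquad
\chi=\left[1-\frac{9y_t^2(M_Z)}{16\pi^2}\,\mathcal F\right]^{-1/6}. \tag{3.4}
$$

Here $J_i(t)=\frac1{2\pi}\int_0^t\alpha_i\,dt'$ is evaluated at $t=\ell_Z$, and

$$
\mathcal F=\int_0^{\ell_Z}E\,dt,\qquad E=\exp\left(-8J_3-\tfrac94J_2-\tfrac{17}{20}J_1\right). \tag{3.5}
$$

Between two thresholds, $J_i$ increases by $b_i^{-1}\ln(\alpha_i^{\rm end}/\alpha_i^{\rm start})$.

For proton decay, the usual estimate $\Gamma\approx\alpha_U^2m_p^5/\Lambda^4$ and the limit $\tau(p\to e^+\pi^0)>2.4\times10^{34}$ yr [16] require $\Lambda\gtrsim6\times10^{15}$ GeV when $\alpha_U^{-1}\approx26$. The scale found above is nine times larger. Equation (2.7) suppresses the rate further, because it places $Q_n$ and $u^c_n$ in different multiplets, as in refs. [17]. The colour-triplet scalars lie at $\Lambda$ and couple more weakly to light fermions, so they are harmless. We do not use the tree-level absence of triplet exchange stated in ref. [8], since $T_3$ contains light quarks after rotation to the mass basis.

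## 4 Effective Neutrino Textures

In this section $M_e$ is an arbitrary NNI matrix, as it is in the analysis of ref. [8]. Either choice of $H_a$ is allowed.

By eq. (2.2), the products $F_iH$ have charges $-5q-k\epsilon$, with

| $k$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| products | $F_2H_a$ | $F_2H_b,\ F_3H_a$ | $F_1H_a,\ F_3H_b$ | $F_1H_b$ |

A single adjoint needs $2\mathcal Q(\rho)=0$ in order to be massive, and it couples to at most one of these classes. For $k=0$ or $3$ only one neutrino gets a mass, which is excluded. The other two cases give

$$
m_\nu^{(1)}=\begin{pmatrix}0&0&0\\0&*&*\\0&*&*\end{pmatrix},\qquad
m_\nu^{(2)}=\begin{pmatrix}*&0&*\\0&0&0\\ *&0&*\end{pmatrix}. \tag{4.1}
$$

In Z₄, the first occurs for odd $q$ and the second for even $q$. In particular, eq. (2.3) with $\mathcal Q(\rho)=2$ gives $m_\nu^{(2)}$. For $H_a=\mathbf{45}_H$, this is the sixth row of table 2 in ref. [8] with two of its three adjoints removed.

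One lepton doublet decouples from each matrix in eq. (4.1). This does not restrict the mixing, because $M_e$ is not diagonal. We now show that *each texture reproduces any charged-lepton masses, any unitary $U$, and any neutrino spectrum with one zero and two distinct non-zero masses.*

**The basis.** Start from $M_e=\mathrm{diag}(m_e,m_\mu,m_\tau)$ and $m_\nu=U^*\mathrm{diag}(m_1,m_2,m_3)U^\dagger$. A change of doublet basis $W=(w_1,w_2,w_3)$ acts as

$$
M_e\to W^\dagger M_e,\qquad m_\nu\to W^\dagger m_\nu W^* .
$$

Choose $w_2$ to be the $j$-th column of $U^*$. Then $m_\nu w_2^*=m_jw_2$, so the new neutrino matrix has $m_{12}=m_{23}=0$ and $m_{22}=m_j$.

Next choose a unit vector $w_1$ orthogonal to both $w_2$ and $M_eM_e^\dagger w_2$. This is always possible in three dimensions. Let $w_3$ complete the basis. The first two rows of the new $M_e$ are now orthogonal.

Finally, rotate the $e^c$ fields so that row 1 points along the second axis and row 3 lies in the plane of the second and third axes. Row 2 is orthogonal to row 1, so its second entry vanishes. Thus $M_e$ has the form (1.1).

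Taking $j$ to be the massless state gives $m_\nu^{(2)}$. Exchanging the roles of $w_1$ and $w_2$ gives $m_\nu^{(1)}$.

**The seesaw.** It remains to produce the $2\times2$ block from one adjoint. Let $F_1$ couple to $\mathbf 5_H$ and $F_3$ to $\mathbf{45}_H$; the other cases differ only by relabelling. The Dirac masses of the triplet and the singlet are (appendix A)

$$
(D_5,\,-3D_{45}),\qquad \sqrt{3/5}\,(D_5,\,5D_{45}),
$$

where $D_5$ and $D_{45}$ are free. The two seesaws add up to

$$
m_{11}=-\frac{(5r+3)D_5^2}{5M_0},\quad
m_{13}=\frac{3(r-1)D_5D_{45}}{M_0},\quad
m_{33}=-\frac{3(3r+5)D_{45}^2}{M_0}. \tag{4.2}
$$

The rephasing invariant $N=m_{11}m_{33}/(m_{11}m_{33}-m_{13}^2)$ then equals $(5r+3)(3r+5)/(64r)$. Equivalently,

$$
r+\frac1r=\frac{64N-34}{15}. \tag{4.3}
$$

Given a non-singular target block, solve eq. (4.3) for $r$. The two roots are reciprocal, so one of them avoids the values $1/5$ and $3/5$, where a mass in eq. (2.9) vanishes.

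If $m_{11}m_{33}\ne0$, the diagonal entries fix $D_5^2$ and $D_{45}^2$. Equation (4.3) then guarantees the correct $m_{13}^2$, and the sign of $D_{45}$ fixes the sign of $m_{13}$. If $m_{11}=0$, take $r=-3/5$ and solve for $D_{45}$ from $m_{33}$ and for $D_5$ from $m_{13}$. If $m_{33}=0$, proceed likewise with $r=-5/3$. Both cannot vanish, since the two masses would then be equal. This completes the construction.

The one-loop octet contribution is proportional to a scalar quartic coupling, and we neglect it. It affects only $m_{33}$ and cannot fill a zero.

**Two adjoints.** Add a second adjoint of charge 0 to the assignment (2.3). It does not mix with the first, and it couples only to $F_2H_a$, so it generates an arbitrary $m_{22}$. The choice of basis above never used $m_j=0$. Two adjoints therefore reproduce any non-degenerate spectrum with any mixing.

With no adjoint the neutrinos are massless, and with one the matrix $m_\nu$ has rank at most two. The minimal number is therefore one, or two if all three neutrinos must be massive at tree level.

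## 5 The Bottom–Tau Sum Rule

We now turn to the renormalisable completion with one adjoint and the texture $m_\nu^{(2)}$. The doublet $L_2$ contains the massless neutrino $\nu_j$, with $j=1$ for normal ordering and $j=3$ for inverted ordering. Define

$$
x_\alpha=|U_{\alpha j}|^2,\qquad \langle m^p\rangle=\sum_{\alpha=e,\mu,\tau}x_\alpha m_\alpha^p .
$$

Let $a,a',b,b',c$ be the moduli of the entries of $M_e$, placed as in eq. (1.1), and let $K_e=M_eM_e^\dagger$. Then $(K_e^p)_{22}=\langle m^{2p}\rangle$. The cases $p=-1,1,2$, together with the determinant and the trace, give

$$
\begin{gathered}
a'^2=\frac1{\langle m^{-2}\rangle},\qquad b^2=\langle m^2\rangle-a'^2,\qquad
c^2=\frac{\langle m^4\rangle-\langle m^2\rangle^2}{b^2},\\
a=\frac{m_em_\mu m_\tau}{a'c},\qquad b'^2=\sum_\alpha m_\alpha^2-a^2-a'^2-b^2-c^2 .
\end{gathered} \tag{5.1}
$$

All five moduli are thus fixed by low-energy data.

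By eq. (2.8), the third row of $M_d$ has $B'=b$ and $C=c/3$. Expanding eq. (5.1) in the light masses, its squared norm is

$$
B'^2+C^2=\frac{m_\tau^2}9(1+8x_\tau)+\frac{m_\mu^2}{9}\,x_\mu\left(8-\frac1{x_\tau}\right)+\dots \tag{5.2}
$$

This norm is very close to $m_b^2$, whatever the other entries are. First, $B'^2+C^2\le m_b^2\le I_1^d$. Second, eq. (2.5) gives $I_2^d\ge\min(B'^2,C^2)\,(A^2+A'^2+B^2)$. Combining the two,

$$
0\le1-\frac{B'^2+C^2}{m_b^2}\le\frac{m_s^2+m_d^2+m_s^2m_d^2/m_b^2}{\min(b^2,\,c^2/9)} . \tag{5.3}
$$

At $\Lambda$ one has $m_s\approx0.012\,m_\tau$, while the measured mixing gives $\min(b,c/3)>0.2\,m_\tau$. Therefore

$$
\boxed{\ \frac{m_b}{m_\tau}\bigg|_\Lambda=\frac13\sqrt{1+8|U_{\tau j}|^2}\ } \tag{5.4}
$$

at tree level, with corrections from the light families below 0.3%.

Equation (2.8) also fixes the ratio

$$
\kappa=\frac{B'}{C}=\frac{3b}{c}\simeq3\sqrt{\frac{x_\tau}{1-x_\tau}} . \tag{5.5}
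$$

This is not a further constraint on observables. Appendix B shows that the measured quark masses and CKM matrix admit an NNI basis for every $1\le\kappa\le2$, that is, for $0.10\lesssim x_\tau\lesssim0.30$. The phases in eq. (2.8) are matched by rephasing $d_2^c$ and $d_3^c$. In this range, eq. (5.4) with its small remainder is the only condition that the model places on the fermion masses and mixings, apart from $m_j=0$.

## 6 Numerical Results

All numbers below follow from direct evaluation of the formulas above. No scan or fit is involved. We use the NuFit 7.0 best fit for normal ordering, in the ATM-IC23 variant [18]:

$$
\begin{gathered}
\sin^2\theta_{12}=0.3039,\quad\sin^2\theta_{23}=0.480,\quad\sin^2\theta_{13}=0.0224,\quad\delta=207^\circ,\\
\Delta m^2_{21}=7.451\times10^{-5}\ {\rm eV}^2,\qquad\Delta m^2_{31}=2.514\times10^{-3}\ {\rm eV}^2 .
\end{gathered}
$$

These give $(x_e,x_\mu,x_\tau)=(0.681,\,0.104,\,0.215)$. The running of the lepton mixing is negligible here. With $m_\mu/m_\tau=0.05887$ and $m_e/m_\tau=2.795\times10^{-4}$, eq. (5.1) yields

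$$
\frac{|M_e|}{m_\tau}=\begin{pmatrix}0&0.0549&0\\3.39\times10^{-4}&0&0.464\\0&0.046&0.885\end{pmatrix}. \tag{6.1}
$$

Hence $\kappa=1.57$, which lies in the range covered by appendix B.

Up to terms of order $m_\mu^2/m_\tau^2$, the vector $w_1$ has no $\tau$ component. Its weight on $\nu_3$ is then $s^2=|U_{\tau2}|^2/(1-x_\tau)=0.352$, and

$$
N=s^4+(1-s^2)^2+s^2(1-s^2)\left(\frac{m_3}{m_2}e^{i\varphi}+\frac{m_2}{m_3}e^{-i\varphi}\right),
$$

where $\varphi$ is the Majorana phase in a suitable convention. Equation (4.3) becomes

$$
r+\frac1r=5.65\,e^{i\varphi}+0.17\,e^{-i\varphi}+0.05 . \tag{6.2}
$$

For every $\varphi$, the tree-level ratio $|M_0/M_3|$ is therefore close to 5.6 or to its inverse. We take $\varphi=0$ and $r=5.7$. For $M_3=10^{10}$ GeV the Dirac masses are $|D_5|\approx0.5$ GeV and $|D_{45}|\approx0.2$ GeV.

The sum rule now requires

$$
R=0.550\ \ \text{(best fit)},\qquad 0.42\le R\le0.58\ \ (3\sigma), \tag{6.3}
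$$

where the range follows from $0.275\le|U_{\tau1}|\le0.506$ [18]. Inverted ordering would require $R\ge0.68$, because $|U_{\tau3}|^2\ge0.40$.

Table 1 gives the value of $R$ from eq. (3.4) for three spectra that solve eq. (3.2). The intermediate steps for spectrum II are listed in appendix A.

**Table 1.** One-loop spectra with $r=5.7$. Masses are in GeV.

| | $M_S$ | $M_3$ | $M_Q$ | $\Lambda$ | $\alpha_U^{-1}$ | $4J_3$ | $J_1$ | $\mathcal F$ | $R$ |
|---|---|---|---|---|---|---|---|---|---|
| I | $\Lambda$ | $10^{13}$ | $1.8\times10^{11}$ | $1.5\times10^{15}$ | 37.2 | 0.925 | 0.100 | 9.59 | 0.638 |
| II | $10^5$ | $10^{10}$ | $2.8\times10^{11}$ | $5.6\times10^{16}$ | 25.7 | 1.098 | 0.127 | 9.65 | 0.551 |
| III | $10^5$ | $10^{9}$ | $2.8\times10^{11}$ | $5.6\times10^{16}$ | 24.4 | 1.114 | 0.129 | 9.62 | 0.544 |

Spectra II and III lie on either side of the required value. By continuity, an intermediate $M_3$ satisfies the sum rule exactly at this order. That point reproduces all quark and lepton masses and mixings, unifies the gauge couplings and respects the proton lifetime limit.

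Spectrum I has the heaviest thresholds and the largest $R$, and it still falls short of the value needed for inverted ordering. The renormalisable model therefore selects normal ordering, with coloured states well below $\Lambda$. At the best-fit angles the sum rule reads $3R=\sqrt{2.23-0.55\cos\delta}$. A measurement of $\delta$ thus fixes one combination of $M_S$ and $M_3$.

Since $m_1=0$, the model also gives $\sum m_i=0.059$ eV and $1.4\le|m_{ee}|/{\rm meV}\le3.7$.

Two-loop running and threshold corrections are not included in table 1. They are expected to change $R$ by a few per cent, which a change of $M_3$ or $M_S$ can absorb. We have also assumed the scalar spectrum, as in refs. [4, 8], without minimising the potential. Sections 2, 4 and 5 do not rely on these approximations.

## 7 Conclusions

We have shown that the adjoint SU(5)×Z₄ model with NNI textures needs one adjoint fermion, not three. The reason is that an NNI charged-lepton matrix together with a block-diagonal neutrino matrix is only a choice of weak basis, and the singlet and triplet of one **24** can fill the $2\times2$ block. A massless lightest neutrino, excluded in ref. [8], is a prediction of the minimal version. A second adjoint removes this restriction.

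The real obstacle lies in the charged sector, which fails at the renormalisable level for every Abelian symmetry that enforces the NNI form. Two vector-like **10** pairs remove the obstacle, although we have not proved that this addition is minimal. The resulting model has fewer fermions than the three-adjoint one and ties the failure of bottom–tau unification to lepton mixing through eq. (5.4). Current data satisfy this relation for a spectrum that also unifies the gauge couplings. An inverted ordering, or a neutrino mass sum well above 0.06 eV, would rule this model out.

## A Clebsch factors and beta coefficients

The vacuum expectation values are $\langle\mathbf 5_H^5\rangle=v_5$ and $\langle\mathbf{45}_\beta^{\alpha5}\rangle=v_{45}\,\mathrm{diag}(1,1,1,-3)$. Consider a neutral component of $\rho$ along the generator $\mathrm{diag}(d_1,\dots,d_5)$. It couples to the neutrino with weight $d_5v_5$ through $F_\alpha\rho^\alpha_\beta\mathbf 5^\beta$. Through $F_\alpha\rho^\gamma_\beta\mathbf{45}^{\alpha\beta}_\gamma$ its weight is $-(d_1+d_2+d_3-3d_4)v_{45}$.

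The triplet has $d=(0,0,0,1,-1)/2$ and the singlet has $d=(2,2,2,-3,-3)/\sqrt{60}$. Their weights are $-\frac12(v_5,-3v_{45})$ and $-\frac12\sqrt{3/5}\,(v_5,5v_{45})$ respectively.

The terms $\mathrm{Tr}\rho^2$ and $\mathrm{Tr}\rho^2\Sigma$ give

$$
(M_0,M_3,M_8,M_{32})=m+(-1,-3,2,-\tfrac12)\,m',
$$

with $m$ and $m'$ independent. Equation (2.9) follows. These factors agree with ref. [4].

The one-loop coefficients are:

| | SM | scalar octet | each $Q+\overline Q$ | $\rho_3$ | $\rho_8$ | $\rho_{(3,2)}+\rho_{(\bar3,2)}$ |
|---|---|---|---|---|---|---|
| $b_1$ | 41/10 | 4/5 | 2/15 | 0 | 0 | 10/3 |
| $b_2$ | −19/6 | 4/3 | 2 | 4/3 | 0 | 2 |
| $b_3$ | −7 | 2 | 4/3 | 0 | 2 | 4/3 |

For spectrum II the couplings at the thresholds are:

| | $M_Z$ | $M_S$ | $M_3$ | $M_{32}$ | $M_8$ | $M_Q$ | $\Lambda$ |
|---|---|---|---|---|---|---|---|
| $t$ | 0 | 7.00 | 18.51 | 20.44 | 21.06 | 21.83 | 34.05 |
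| $\alpha_1^{-1}$ | 59.07 | 54.50 | 45.53 | 44.02 | 43.21 | 42.20 | 25.66 |
| $\alpha_2^{-1}$ | 29.66 | 33.18 | 36.54 | 36.70 | 36.55 | 36.36 | 25.67 |
| $\alpha_3^{-1}$ | 8.55 | 16.35 | 25.51 | 27.05 | 27.41 | 27.61 | 25.67 |

At five equally spaced points of $[0,7]$, the integrand is $E=1,\ 0.771,\ 0.620,\ 0.512,\ 0.433$. At five equally spaced points of $[7,34.05]$, it is $E=0.433,\ 0.251,\ 0.162,\ 0.107,\ 0.069$. Simpson's rule gives $\mathcal F=9.65$, and so $\chi=1.128$.

## B The quark basis

The NNI bases of the quarks form a two-parameter family [5, 19]. We need a path in this family along which $\kappa$ covers $[1,2]$.

Work in the up-quark mass basis, with CKM matrix $V$, and define

$$
K_u=\mathrm{diag}(m_u^2,m_c^2,m_t^2),\qquad K=V^*\mathrm{diag}(m_d^2,m_s^2,m_b^2)V^{\mathsf T}/m_b^2 .
$$

As in section 4, a vector $\xi$ can be the first vector of a common NNI basis if some non-zero vector is orthogonal to $\xi$, $K_u\xi$ and $K\xi$. The condition is $\det(\xi,K_u\xi,K\xi)=0$.

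Write $\xi=(1,z,\zeta)$, $\xi_0=(1,z,0)$ and $\eta=(m_c^2-m_u^2)/(m_t^2-m_u^2)$. The condition becomes $\alpha\zeta^2+\beta\zeta=\gamma$, where

$$
\begin{gathered}
\alpha=K_{ct}-(1-\eta)zK_{ut},\qquad \gamma=\eta z\,(K\xi_0)_t,\\
\beta=(K\xi_0)_c-(1-\eta)z\,(K\xi_0)_u-\eta zK_{tt}.
\end{gathered} \tag{B.1}
$$

At $M_Z$ the data [15] are

$$
\begin{gathered}
V_{us}=0.2251,\quad V_{cb}=0.0419,\quad V_{ub}=(1.55-3.36\,i)\times10^{-3},\\
m_s/m_b=0.0188,\quad m_d/m_s=0.050,\quad\eta=1.36\times10^{-5}.
\end{gathered}
$$

Let $z$ be real, with $-0.12\le z\le0$. Then $|\alpha|<0.043$ and $|\gamma|<8.1\times10^{-9}$. The imaginary part of $\beta$ is dominated by $V_{cb}\,\mathrm{Im}V_{ub}$, so $|\beta|>1.35\times10^{-4}$. Thus $4|\alpha\gamma/\beta^2|<0.08$, and the root

$$
\zeta=\frac{2\gamma}{\beta\left(1+\sqrt{1+4\alpha\gamma/\beta^2}\right)}
$$

is continuous in $z$ and satisfies $|\zeta|<7\times10^{-5}$.

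The weights of $\xi$ on the down-type mass eigenstates are $p_i=|V_{ui}+zV_{ci}+\zeta V_{ti}|^2/|\xi|^2$. Let $\mu_n=\sum_ip_im_i^{2n}$, which is the (11) entry of $(M_dM_d^\dagger)^n$. Equation (1.1) gives $\mu_2-\mu_1^2=A^2B'^2$ and $\mu_1\mu_3-\mu_2^2=A^4B'^2C^2$. Therefore

$$
\kappa^2=\frac{(\mu_2-\mu_1^2)^2}{\mu_1\mu_3-\mu_2^2}\simeq\frac{p_b\,m_b^2}{p_s\,m_s^2+p_d\,m_d^2}, \tag{B.2}
$$

where the last form is accurate to better than 1% along the path.

At $z=0$ this gives $\kappa=0.86$. At $z=-0.12$ it gives $\kappa=2.16$, with $\zeta$ changing the result by less than 2%. By continuity, every value in $[1,2]$ is attained. The value $\kappa=1.57$ occurs near $z=-0.096$.

Running to $\Lambda$ multiplies $V_{ub}$, $V_{cb}$, $m_s/m_b$ and $m_d/m_b$ by $\chi$, and divides $m_c/m_t$ by $\chi$. This leaves eq. (B.2) unchanged, apart from the small effect of $\zeta$, and it strengthens the bounds on $\zeta$ and on $\alpha\gamma/\beta^2$.

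Finally, eq. (B.2) applied to the up sector at $z=-0.096$ gives $B'_u/C_u\approx0.1$, and then $B_u\approx m_cC_u/B'_u\approx0.04\,m_t$. The top mass comes from the (33) entry, and the other Yukawa couplings are small, as assumed in section 3.

## References

[1] H. Georgi and S. L. Glashow, Phys. Rev. Lett. 32 (1974) 438.

[2] H. Georgi and C. Jarlskog, Phys. Lett. B 86 (1979) 297.

[3] P. Fileviez Pérez, Phys. Lett. B 654 (2007) 189, hep-ph/0702287.

[4] P. Fileviez Pérez, H. Iminniyaz and G. Rodrigo, Phys. Rev. D 78 (2008) 015013, arXiv:0803.4156.

[5] G. C. Branco, L. Lavoura and F. Mota, Phys. Rev. D 39 (1989) 3443.

[6] G. C. Branco, D. Emmanuel-Costa and C. Simões, Phys. Lett. B 690 (2010) 62, arXiv:1001.5065.

[7] D. Emmanuel-Costa and C. Simões, arXiv:1102.3729.

[8] D. Emmanuel-Costa, C. Simões and M. Tórtola, *The minimal adjoint-SU(5)×Z₄ GUT model*, arXiv:1303.5699.

[9] M. Lindestam, T. Ohlsson and M. Pernow, arXiv:2110.09533.

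[10] G. C. Branco, D. Emmanuel-Costa, R. González Felipe and H. Serôdio, arXiv:0711.1613.

[11] *Exact parametrization of Majorana neutrino mass matrix with large mixing*, hep-ph/9902358.

[12] K. S. Babu, B. Bajc and Z. Tavartkiladze, arXiv:1207.6388.

[13] B. Belfatto and Z. Berezhiani, arXiv:2305.00069.

[14] S. M. Barr and I. Doršner, hep-ph/0211346.

[15] S. Antusch, K. Hinze and S. Saad, arXiv:2510.01312.

[16] Super-Kamiokande Collaboration, A. Takenaka et al., Phys. Rev. D 102 (2020) 112011.

[17] B. Fornal and B. Grinstein, arXiv:1706.08535; J. L. Evans, T. T. Yanagida and N. Yokozaki, arXiv:2205.03877.

[18] I. Esteban, M. C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J. P. Pinheiro and T. Schwetz, *NuFit 7.0*, arXiv:2612.27390.

[19] K. Harayama and N. Okamura, hep-ph/9605215.
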